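\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\Op}{\bar{\mathcal O}_p}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Irreducible characters in modular BGG categories]{Algebraic independence of irreducible characters in modular BGG categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathfrak g$ be a simple complex Lie algebra of rank $n$. We determine all algebraic and differential relations among the irreducible characters in the BGG category for the hyperalgebra of $\mathfrak g$ in characteristic $p>0$, and in its quantum analogue. By Steinberg's tensor product theorem each of these characters is a rational multiple of one of $2^n$ power series, two of which are rational. We prove that the other $2^n-2$ series and all their partial derivatives are algebraically independent over the rational functions. In particular, an irreducible character is rational only when the highest weight is dominant or antidominant. The independence holds for all $p$, except $p=2$ in types $B$, $C$, $F$ and $p=3$ in type $G$, where it is false.
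\end{abstract}

\maketitle

\section{Introduction}

In the ordinary category $\mathcal O$ every irreducible character is a finite integral combination of Verma characters, with coefficients given by the Kazhdan--Lusztig polynomials \cite{KL}. In particular it is a rational function. Andersen \cite{An} studied the corresponding categories $\Op$ and $\mathcal O_q$ for the hyperalgebra and for the quantum group at a root of unity over a field of characteristic $p>0$. He extended Steinberg's tensor product theorem to them, and deduced that finitely many finite dimensional characters determine all irreducible characters. For $\Op$ this finite input is given by $p$-Kazhdan--Lusztig polynomials \cite{RW}.

The resulting expressions are infinite products. It is natural to ask whether they can be replaced by closed formulas of Weyl or Kazhdan--Lusztig type and, if not, how many new functions are needed. We answer both questions.

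To a set $I$ of simple roots we attach the normalized character $E_I$ of the simple module with highest weight $-\sum_{i\in I}\omega_i$. Every irreducible character is a rational multiple of some $E_I$, and $E_I$ is rational if $I$ is empty or consists of all simple roots (Section 2). Our main result, Theorem \ref{main}, says that there are no further relations: the remaining $2^n-2$ series, together with all their partial derivatives, are algebraically independent over the field of rational functions. We need no lower bound on $p$ and no form of Lusztig's character formula. We exclude only the primes for which there is a special isogeny, and for these the statement fails.

As a consequence, a module of finite length has a rational character exactly when all its composition factors have dominant or antidominant highest weights. No other simple module has a finite resolution by modules with Verma filtrations. Conversely, a simple module from characteristic $0$ whose highest weight is neither dominant nor antidominant acquires infinite length modulo $p$ (Section 5).

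The proof starts from the functional equation $E_I(x)=f_I(x)E_I(x^p)$, where $f_I$ is the normalized character of the restricted simple module with highest weight $(p-1)\sum_{i\in I}\omega_i$. These modules go back to Carter and Lusztig \cite{CL}. We do not compute their characters. Instead we use Levi subgroups and the Weyl group to find a factor of $f_I$ which involves all directions of the torus and which remembers $I$ (Section 3). We then show that such a factor produces a pole which cannot be cancelled (Section 4).

The self-similar nature of these simple modules was pointed out by Coulembier, Etingof, Ostrik and Tubbenhauer \cite{CEOT}, who attach fractals to them and find their dimensions. The passage from algebraic to linear relations in Section 5 is a standard part of Mahler's method, see Kubota \cite{Ku} and, for derivatives, Hardouin and Singer \cite{HS}. We include the short argument. The idea of studying factorizations of characters through their top layers is taken from Rajan's work in characteristic $0$ \cite{Ra}.

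\section{Irreducible characters in $\Op$ and $\mathcal O_q$}

\subsection{Notation}
Let $R$ be the root system of $\mathfrak g$, with positive roots $R^+$, weight lattice $X$ and Weyl group $W$. The simple roots $\alpha_i$, the simple reflections $s_i$ and the fundamental weights $\omega_i$ are indexed by the nodes $S=\{1,\dots,n\}$ of the Dynkin diagram, numbered as in Bourbaki. For $I\subset S$ we put $\rho_I=\sum_{i\in I}\omega_i$, and for $\lambda\in X$ we put
$$I(\lambda)=\{i\in S\mid \langle\lambda,\alpha_i^\vee\rangle<0\}.$$
Thus $\lambda$ is dominant if $I(\lambda)=\emptyset$, and antidominant if $I(\lambda)=S$. We write $\mathcal P$ for the set of subsets of $S$ other than $\emptyset$ and $S$.

Let $K$ be a field of characteristic $p>0$. We call $p$ \emph{special} if $p=2$ and the diagram has a double bond, or if $p=3$ and it has a triple bond. Except in Remark \ref{special} we assume that $p$ is not special.

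We denote by $L(\lambda)$ the simple module in $\Op$ with highest weight $\lambda\in X$, see \cite[Section 3.5]{An}. Its character is unchanged by extending $K$, so we take $K$ algebraically closed. Set $x_i=e^{-\alpha_i}$ and $x=(x_1,\dots,x_n)$. The normalized character
$$c(\lambda)=e^{-\lambda}\ch L(\lambda)\in\Z[[x]]$$
has constant term $1$. We let $\sigma$ be the substitution $x_i\mapsto x_i^p$, and define
$$E_I=c(-\rho_I),\qquad f_I=c((p-1)\rho_I),\qquad \Phi(t)=1+t+\dots+t^{p-1}.$$
The character of the Steinberg module gives
\begin{equation}\label{St}
f_S=\prod_{\alpha\in R^+}\Phi(e^{-\alpha}).
\end{equation}
Roots are primitive in the root lattice, so the factors in (\ref{St}) are irreducible in $\Q[x]$.

\subsection{Consequences of Steinberg's theorem}
If $\lambda=\lambda^0+p^r\lambda^1$ with $\lambda^0$ a $p^r$-restricted weight, then
\begin{equation}\label{STP}
c(\lambda)=c(\lambda^0)\,\sigma^r c(\lambda^1)
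\end{equation}
by \cite[Corollary 3.8]{An}.

\begin{prop}\label{reduce}
\begin{enumerate}
\item $E_I=f_I\cdot\sigma E_I$ for all $I\subset S$.
\item For each $\lambda\in X$ the quotient $c(\lambda)/E_{I(\lambda)}$ is a non-zero element of $\Q(x)$.
\item $E_\emptyset=1$ and $E_S=\prod_{\alpha\in R^+}(1-e^{-\alpha})^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) apply (\ref{STP}) to $-\rho_I=(p-1)\rho_I+p(-\rho_I)$. Then (3) follows from (\ref{St}). If $I=I(\lambda)$ and $r$ is large, then $\lambda+p^r\rho_I$ is $p^r$-restricted. Hence
$$c(\lambda)=c(\lambda+p^r\rho_I)\,\sigma^rE_I=\frac{c(\lambda+p^r\rho_I)}{f_I\cdot\sigma f_I\cdots\sigma^{r-1}f_I}\,E_I.\qedhere$$
\end{proof}

\begin{rem}
Let $\mathfrak g=\mathfrak{sl}_3$. Then $f_{\{1\}}=\sum_{0\le b\le a<p}x_1^ax_2^b$. By Lucas' theorem $E_{\{1\}}$ is the sum of the monomials $x_1^ax_2^b$ with $p\nmid\binom ab$. So it is the generating function of the support of Pascal's triangle modulo $p$.
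\end{rem}

\subsection{Levi subgroups}
For $J\subset S$ let $\pi_J$ be the ring homomorphism of $\Q[x]$ which sets $x_k=0$ for all $k\notin J$. We abbreviate $\pi_{\{i\}}$ to $\pi_i$, and $\pi_{\{i,j\}}$ to $\pi_{ij}$. Let $R_J$ and $W_J$ be the root system and the Weyl group belonging to $J$.

For dominant $\lambda$ the sum of the weight spaces $L(\lambda)_\mu$ with $\lambda-\mu\in\Z R_J$ is the simple module of highest weight $\lambda$ for the corresponding Levi subgroup \cite[II.2.11]{RAG}. Hence $\pi_Jf_I$ is the polynomial $f_{I\cap J}$ for $R_J$. In particular,
\begin{equation}\label{edge}
\pi_if_I=\Phi(x_i)\ \text{ if } i\in I,\qquad \pi_if_I=1\ \text{ if } i\notin I.
\end{equation}

\subsection{Two simple modules in type $C$}

\begin{lem}\label{typeC}
Suppose $R$ has type $C_n$ with $n\ge2$, and let $V$ be the natural module.
\begin{enumerate}
\item $L((p-1)\omega_1)=S^{p-1}V$.
\item The Weyl module with highest weight $\lambda=(p-1)\rho_{S\setminus\{1\}}$ is simple.
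\end{enumerate}
\end{lem}

\begin{proof}
The socle of the dual Weyl module $S^{p-1}V$ contains $v^{p-1}$ for all $v\in V$, and these powers span it. This proves (1).

For (2) we show that Jantzen's sum formula \cite[II.8.19]{RAG} gives zero. In the standard coordinates
$$l=\lambda+\rho_S=\big((n-1)p+1,\ (n-1)p,\ \dots,\ 2p,\ p\big).$$
The terms of the formula are indexed by the pairs $(\alpha,m)$ with $\alpha\in R^+$ and $0<mp<\langle l,\alpha^\vee\rangle$. Such a term is the $p$-adic valuation $\nu_p(mp)$ times the Weyl character attached to the vector $l'=s_\alpha l+mp\alpha$.

The vector $l'$ lies strictly between $l$ and $s_\alpha l$. So it is shorter than $l$, and its coordinates have absolute value at most $l_1$. Moreover, $n-1$ of them are divisible by $p$. The term therefore vanishes unless these are $\pm l_2,\dots,\pm l_n$ in some order. This rules out the roots not involving $\epsilon_1$, and leaves for each $k\ge2$ the two pairs
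$$\alpha=2\epsilon_1,\ mp=l_k\qquad\text{and}\qquad \alpha=\epsilon_1+\epsilon_k,\ mp=2l_k.$$
The two vectors $l'$ differ by the transposition $(1,k)$. Since $p$ is odd, the two terms cancel.
\end{proof}

For $n=2$ the two modules in the lemma have dimensions
\begin{equation}\label{dims}
d_1=\frac{p(p+1)(p+2)}6,\qquad d_2=\frac{p(p+1)(2p+1)}6.
\end{equation}
Both numbers exceed $p^2$, because $p\ge3$.

\section{The factors of $f_I$}

Throughout this section a \emph{factor} of $f_I$ is a divisor of $f_I$ in $\Q[x]$ with constant term $1$.

\subsection{The action of the Weyl group}
The group $W$ acts on the Laurent polynomial ring $A=\Q[x_1^{\pm1},\dots,x_n^{\pm1}]$, and it fixes $f_I$ up to units. So if $g$ is a factor and $w\in W$, there is a unique factor $w*g$ which differs from $w(g)$ by a unit. This defines an action of $W$ on the factors, and factors in the same orbit are called \emph{conjugate}.

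An element $w\in W_J$ does not change the exponents of the $x_k$ with $k\notin J$. Therefore
\begin{equation}\label{commute}
\pi_J(w*g)=w*\pi_Jg\qquad\text{for } w\in W_J.
\end{equation}
For the same reason
\begin{equation}\label{exact}
s_j*g=s_j(g)\qquad\text{if } \pi_jg=1.
\end{equation}

Let $i\in I$. As $\Phi$ is irreducible, (\ref{edge}) shows that exactly one term in the prime factorization of $f_I$ is not mapped to $1$ by $\pi_i$. We call it $g_i$. It satisfies $\pi_ig_i=\Phi(x_i)$.

\begin{lem}\label{basic}
\begin{enumerate}
\item Every irreducible factor of $f_I$ is conjugate to some $g_i$. In particular $f_I$ is squarefree.
\item If $j$ is not adjacent to $i\in I$, then $s_j*g_i=g_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\pi_j(w*g)=1$ for all $j$ and $w$. By (\ref{exact}) we have $w(g)\in\Q[x]$ for all $w$. Taking for $w$ the longest element we get $g=1$.

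(2) By (\ref{edge}) the polynomial $\pi_{ij}g_i$ divides $\Phi(x_i)\Phi(x_j)$, so it is fixed by $s_j$ for the action $*$. Now (\ref{commute}) gives $\pi_i(s_j*g_i)=\Phi(x_i)$.
\end{proof}

We shall often pass to a connected subdiagram $J$. For $i\in I\cap J$ the polynomial $\pi_Jg_i$ is divisible by the factor $g_i^J$ defined in the same way for $R_J$. If $g_i^J$ and $g_k^J$ are conjugate, then so are $g_i$ and $g_k$, by (\ref{commute}).

\subsection{Rank two}

\begin{lem}\label{rank2}
Suppose $S=\{i,j\}$ and $I=\{i\}$. Then the Newton polygon of $g_i$ is two-dimensional. In types $A_2$ and $B_2$ we have $g_i=f_I$.
\end{lem}

\begin{proof}
If the polygon is a segment, then $g_i=\Phi(x_i)$, and Lemma \ref{basic} gives
\begin{equation}\label{toral}
f_I=\prod_{\alpha\in W\alpha_i\cap R^+}\Phi(e^{-\alpha}).
\end{equation}
In type $A_2$ this contradicts $\pi_jf_I=1$. In type $B_2$ it gives the dimension $p^2$, contrary to (\ref{dims}).

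Consider type $G_2$. If $\alpha_i$ is long, then $x_ix_j$ occurs in $f_I$, because $\langle\alpha_i,\alpha_j^\vee\rangle=-3$ is non-zero in $K$. It does not occur in (\ref{toral}). If $\alpha_i$ is short and $p=2$, then the simple module has dimension $6$, while (\ref{toral}) gives $8$.

Let finally $\alpha_i$ be short and $p\ge5$. Write $a=\alpha_i$, $b=\alpha_i+\alpha_j$ and $c=a+b$ for the short positive roots. The subgroup $G_2\subset SO_7$ acts transitively on the five-dimensional quadric. Hence the two groups have the same socle in the space of sections of $\mathcal O(p-1)$, namely the span of the translates of the highest weight line. This socle is $L((p-1)c)$.

By Premet's theorem \cite{Pr}, a restricted simple $SO_7$-module in odd characteristic has the same set of weights as the corresponding Weyl module. So our module has the $SO_7$-weights $(p-4,2,1)$, $(p-3,1,0)$ and $(p-2,0,-1)$. The three coordinate vectors restrict to $c,b,a$, so all three weights restrict to $(p-1)c-(a+c)$. But $e^{-a-c}$ has coefficient $2$ in (\ref{toral}). This proves the first claim.

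In types $A_2$ and $B_2$ the Newton polygon of $f_I$ is a triangle or a square. The part of $f_I$ supported on any edge is conjugate to $\Phi(x_i)$, hence irreducible. The polygon of $g_i$ is a two-dimensional Minkowski summand, so it has an edge corresponding to each edge of the triangle or square. By irreducibility all these edges have full length. Hence $f_I/g_i$ is constant.
\end{proof}

\subsection{Conjugacy of the $g_i$}

\begin{lem}\label{path}
Let $i,k\in I$ be distinct, and suppose that no node strictly between them belongs to $I$. If $i$ and $k$ are not the two ends of a multiple bond, then $g_i$ and $g_k$ are conjugate.
\end{lem}

\begin{proof}
We may assume that the diagram is a path and that $I=\{1,n\}$. If $n=2$, the type is $A_2$ and the claim follows from (\ref{St}). So let $n\ge3$, put $\lambda=(p-1)\rho_I$, and assume that $g_1$ and $g_n$ are not conjugate.

Then $f_I=GH$, where $G$ is the product of the conjugates of $g_1$ and $H$ is the product of those of $g_n$. By (\ref{exact}), $G$ is fixed by $s_j$ for $j\ne1$, and $H$ is fixed by $s_j$ for $j\ne n$. A polynomial in the $x_j$, $j\in J$, which is fixed by $W_J$ is constant. Hence
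\begin{equation}\label{GH}
\pi_{S\setminus\{1\}}G=1,\qquad \pi_{S\setminus\{n\}}H=1.
\end{equation}

Suppose that $\prod_{j\in T}x_j$ occurs in $G$. If $T$ had a connected component not containing $1$, the reflection in the sum of the simple roots of that component would produce a monomial of $G$ with a negative exponent. So the only squarefree monomials in $G$ are the $x_1\cdots x_t$ with $0\le t\le n$.

For $t<n$ the coefficient of $x_1\cdots x_t$ in $G$ equals its coefficient in $f_I$, by (\ref{GH}). This coefficient is $1$. Indeed, the weight space is spanned by the vector obtained from the highest weight vector by applying the root vectors for $-\alpha_1,\dots,-\alpha_t$ in turn. This vector is non-zero, since $p-1$ and the Cartan integers of adjacent nodes are non-zero in $K$. If $R$ is not of type $B_n$, then $s_n$ takes $x_1\cdots x_{n-1}$ to $x_1\cdots x_n$, so the coefficient is $1$ for $t=n$ as well. In the same way, and in all types, the squarefree monomials of $H$ are the $x_{t+1}\cdots x_n$ with $0\le t\le n$, each with coefficient $1$.

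Outside type $B_n$ we conclude that $x_1\cdots x_n$ has coefficient $n+1$ in $f_I$. On the other hand, the corresponding weight space of $L(\lambda)$ is spanned by PBW monomials indexed by the partitions of the path into intervals which all contain an end node. There are only $n$ such partitions, a contradiction.

Now let $R$ have type $B_n$, and let $c$ be the coefficient of $x_1\cdots x_n=e^{-\epsilon_1}$ in $G$. We use superscripts for the degree in $x_1$. The positive roots of degree $1$ are $\epsilon_1$ and the $\epsilon_1\pm\epsilon_j$. Let $\mathfrak u$ be the span of the root vectors for their negatives. We have $G^0=1$, and invariance under $s_2,\dots,s_n$ forces
$$G^1=\ch\mathfrak u+(c-1)e^{-\epsilon_1}.$$
The layer $L(\lambda)^1$ is a quotient of $\mathfrak u\otimes L(\lambda)^0$ as a module for the Levi subgroup of $S\setminus\{1\}$. Since $f_I^1=G^1f_I^0+H^1$, the kernel $M$ satisfies
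$$e^{-\lambda}\ch M=(1-c)e^{-\epsilon_1}f_I^0-H^1.$$

The polynomial $H$ is symmetric in the $\epsilon_j$. So the coefficients of $e^{-\epsilon_1}$ and $e^{-\epsilon_1-\epsilon_n}$ in $H$ equal those of $e^{-\epsilon_n}$ and $e^{-\epsilon_{n-1}-\epsilon_n}$ in $f_I$. By Lemma \ref{typeC}(1), applied to the last two nodes, these are $1$ and $2$. The monomial $e^{-\epsilon_1+\epsilon_n}$ does not occur in $H$, by (\ref{GH}). With $\mu=\lambda-\epsilon_1$ we obtain
$$M_{\mu+\alpha_n}=0,\qquad \dim M_\mu=-c,\qquad \dim M_{\mu-\alpha_n}=-c-1.$$
But $\langle\mu,\alpha_n^\vee\rangle=p-1$ is non-zero in $K$, so the root vector for $-\alpha_n$ is injective on $M_\mu$. This is again a contradiction.
\end{proof}

\begin{lem}\label{C3}
If $R$ has type $C_3$ and $I=\{2,3\}$, then $g_2$ and $g_3$ are conjugate.
\end{lem}

\begin{proof}
Otherwise $f_I=GH$, where $G$ and $H$ are the products of the conjugates of $g_2$ and of $g_3$. By (\ref{St}) and (\ref{commute}), $\pi_{23}G$ is the product of the $\Phi(e^{-\alpha})$ over the short positive roots of $R_{\{2,3\}}$, and $\pi_{23}H$ is the product over the long ones.

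Specialize $(e^{\epsilon_1},e^{\epsilon_2},e^{\epsilon_3})$ to $(t,\zeta,1)$, where $\zeta$ is a primitive $p$-th root of $1$. Both $\pi_{23}G$ and $\pi_{23}H$ then vanish, and hence so do the parts of $f_I$ of degrees $0$ and $1$ in $x_1$. The highest weight has first coordinate $2p-2$. So the specialized character has degree at most $2p-4$ in $t$.

By Lemma \ref{typeC}(2) this character is given by Weyl's formula. Write $[m]=(t^m-t^{-m})/(t-t^{-1})$ and $z=t+t^{-1}$. Up to a non-zero constant the formula reads
$$\frac1{(z-\zeta-\zeta^{-1})(z-2)}\det\begin{pmatrix}[2p+1]&[2p]&[p]\\1&0&0\\2p+1&2p&p\end{pmatrix}.$$
The determinant equals $2p[p]-p[2p]$, so the degree in $t$ is $2p-3$. This is a contradiction.
\end{proof}

\subsection{A factor which remembers $I$}

\begin{prop}\label{factor}
For each $I\in\mathcal P$ there is an irreducible factor $h_I$ of $f_I$ with the following properties.
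\begin{enumerate}
\item The Newton polytope of $h_I$ has dimension $n$.
\item If $J\in\mathcal P$ and $h_I$ divides $f_J$, then $I\subset J$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose adjacent nodes $i\in I$ and $j\notin I$, and put $h=h_I=g_i$.

(1) Let $U$ be the linear span of the exponents of $h$. It is preserved by the stabilizer of $h$ in $W$. By Lemma \ref{rank2} it contains $\alpha_i$, and also $\alpha_k$ for every neighbour $k\notin I$ of $i$. It suffices to show that $U$ contains $\alpha_m$ for every neighbour $m\in I$ of $i$. The remaining simple roots then follow from Lemma \ref{basic}(2), by induction on the distance from $i$.

We may thus assume that the diagram is the path $j,i,m$ and that $I=\{i,m\}$. Suppose that $U$ is the plane spanned by $\alpha_i$ and $\alpha_j$. A reflection $s_\gamma$ cannot preserve $U$ if $\gamma\notin U$ and $\gamma$ is not orthogonal to $\alpha_j$. There are three cases.

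If $i$ and $m$ are joined by a double bond, choose $\gamma\in R_{\{i,m\}}$ orthogonal to $\alpha_i$. The polynomial $\Phi(x_i)$ divides $\pi_{im}h$ and is fixed by $s_\gamma$. So $s_\gamma*h=h$ by (\ref{commute}). This is impossible, as $\gamma$ involves both $\alpha_i$ and $\alpha_m$.

If both bonds are simple, then $w=s_ms_i$ takes $\alpha_m$ to $\alpha_i$, so $h=w*g_m$. Since $s_j*g_m=g_m$, the factor $h$ is fixed by the reflection in $w\alpha_j=\alpha_j+\alpha_i+\alpha_m$. This is impossible too.

Suppose finally that $i$ and $j$ are joined by a double bond. Then $h=\pi_{ij}f_I$ by Lemma \ref{rank2}. So $h$ is fixed by $W_{\{i,j\}}\times\{\pm1\}$, a subgroup of index $3$, but not by $W$. By Lemmas \ref{basic} and \ref{path}, $f_I$ is the product of the three conjugates of $h$. Therefore $L((p-1)\rho_I)$ has dimension $d_1^3$ in type $C_3$ and $d_2^3$ in type $B_3$. The Weyl modules have dimensions
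$$\frac{p^3(p+1)^2(p+2)(2p+1)(3p+2)}{180}\quad\text{and}\quad\frac{p^3(p+1)(2p+1)^2(3p+1)(4p+1)}{360},$$
respectively. Dividing $d_1^3$ and $d_2^3$ by these numbers we get
$$\frac{5(p+1)(p+2)^2}{6(2p+1)(3p+2)}\qquad\text{and}\qquad\frac{5(p+1)^2(2p+1)}{3(3p+1)(4p+1)}.$$
Both ratios exceed $1$ for $p\ge3$, a contradiction.

(2) Let $N$ be the set of nodes $k$ such that $\pi_k(w*h)\ne1$ for some $w$. It consists of those $k\in I$ for which $g_k$ is conjugate to $h$. If $h$ divides $f_J$, then $N\subset J$ by (\ref{edge}). By Lemma \ref{path} we have $N=I$ unless $I$ contains both ends of a double bond.

So assume that $I$ contains both ends $k,l$ of a double bond. By Lemma \ref{path} we may suppose that $k\in N$. For some $w$ the polynomial $\pi_{kl}(w*h)$ is then a non-empty product of terms $\Phi(e^{-\alpha})$, and it divides $\pi_{kl}f_J$. Lemma \ref{rank2} now forces $l\in J$.

In types $B_n$ and $C_n$ we are done, because $i\ne n$ and hence $N\supset I\setminus\{n\}$. In type $F_4$ both $I$ and $J$ contain $\{2,3\}$. If $4\notin I$, then $N=I$ by Lemmas \ref{path} and \ref{C3}. Otherwise $I=\{2,3,4\}$. If we had $4\notin J$, the same two lemmas applied to $f_J$ would give $3\in N$. Lemma \ref{path} applied to $f_I$ would then give $4\in N\subset J$. So $4\in J$.
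\end{proof}

\section{Logarithmic derivatives and their poles}

In this section $n\ge2$. We put $\partial_i=x_i\,\partial/\partial x_i$ and $\partial=(\partial_1,\dots,\partial_n)$. Note that $\partial_i\sigma=p\,\sigma\partial_i$.

Suppose that $h_0$ is an irreducible complex Laurent polynomial with $n$-dimensional Newton polytope. Then its zero set in $T=(\C^\times)^n$ has finite stabilizer under translation. Indeed, an element $\tau$ of the stabilizer multiplies $h_0$ by a constant, so $\tau^{a-b}=1$ for any two exponents $a,b$ of $h_0$.

\subsection{The Frobenius map on primes}
By a \emph{prime} we mean a height one prime ideal of $A$. The map $\sigma:A\to A$ is finite and injective, so $\varphi(\mathfrak p)=\sigma^{-1}(\mathfrak p)$ defines a map on primes. The preimages of $(g)$ under $\varphi$ are the prime divisors of $\sigma g$. For $z\in\Q(x)$, the function $\sigma z$ has a pole at $\mathfrak p$ if and only if $z$ has a pole at $\varphi(\mathfrak p)$. Let $\mathcal Z$ be the set of primes which divide some $f_I$.

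\begin{lem}\label{primes}
\begin{enumerate}
\item Every prime has a preimage under $\varphi$ outside $\mathcal Z$.
\item For $I\in\mathcal P$ the prime $\varphi((h_I))$ is not periodic under $\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise some $\sigma g$ is a unit times a non-empty product $u$ of irreducible factors of the various $f_I$. Since $\sigma$ commutes with $W$, we may assume by Lemma \ref{basic}(1) that $\pi_iu=\Phi(x_i)^k$ for some $i$ and some $k\ge1$. Then both $1$ and $x_i$ occur in $u$. But all exponents of $\sigma g$ are congruent modulo $p$.

(2) Suppose that $\varphi((h_I))=(g)$ is periodic. Then $h_I$ divides $\sigma^mg$ for infinitely many $m$. The irreducible complex factors of $h_I$ are Galois conjugate, so each of them has $n$-dimensional Newton polytope. Let $h_0$ be one of them, and let $s$ be the order of the stabilizer of its zero set.

The polynomial $\sigma^mg$ is invariant under translation by the $p^m$-torsion points of $T$. So it is divisible by at least $p^{mn}/s$ non-associated translates of $h_0$. Now consider the difference between the largest and the smallest exponent of $x_1$. It is additive on products and positive for $h_0$, and for $\sigma^mg$ it is a constant times $p^m$. As $n\ge2$, this is impossible for large $m$.
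\end{proof}

\subsection{The logarithmic Gauss map}
The next lemma is a form of the classical fact that Gauss maps have linear fibres, cf. \cite{GH}.

\begin{lem}\label{gauss}
Let $h_0$ be an irreducible complex Laurent polynomial with $n$-dimensional Newton polytope, and let $P$ be a non-zero homogeneous polynomial in $n$ variables. Then $P(\partial_1h_0,\dots,\partial_nh_0)$ does not vanish identically on the zero set $Z\subset T$ of $h_0$.
\end{lem}

\begin{proof}
Suppose that it does. Use the coordinates $t_i=\log x_i$ near a smooth point of $Z$. After renumbering, $Z$ is locally a graph $t_n=u(t')$, where $t'=(t_1,\dots,t_{n-1})$, and $P(-\nabla u,1)=0$. On a smaller open set the map $\nabla u$ therefore has constant rank $r<n-1$. So $\nabla u=a(s)$, where $s=(s_1,\dots,s_r)$ is a submersion with connected fibres and $a$ is an immersion.

The differential of $u-\langle a(s),t'\rangle$ is $-\sum_k\langle\partial a/\partial s_k,t'\rangle\,ds_k$. Hence this function has the form $b(s)$, and
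$$\langle\partial a/\partial s_k,t'\rangle+\partial b/\partial s_k=0,\qquad k=1,\dots,r.$$
For fixed $s$ these are $r$ independent affine equations in $t'$. So each fibre of $s$ is open in an affine subspace of positive dimension, and $u$ is an affine function on it.

Taking exponentials and Zariski closures, we find that every point $z$ in a non-empty open subset of $Z$ satisfies $zT'\subset Z$ for some subtorus $T'\ne1$. There are countably many subtori, and for each of them the condition on $z$ is Zariski closed. By Baire's theorem one subtorus works for all $z\in Z$. This contradicts the finiteness of the stabilizer.
\end{proof}

\subsection{Linear relations}

\begin{prop}\label{linear}
Let $d\ge1$, and let $P_I$, $I\in\mathcal P$, be homogeneous polynomials of degree $d$ with rational coefficients. If
$$z=\sum_{I\in\mathcal P}P_I(\partial)\log E_I$$
lies in $\Q(x)$, then all $P_I$ are zero.
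\end{prop}

\begin{proof}
Proposition \ref{reduce}(1) gives
\begin{equation}\label{tele}
z-p^d\sigma z=\sum_{I\in\mathcal P}P_I(\partial)\log f_I.
\end{equation}
The right hand side has no poles outside $\mathcal Z$. Let $\Sigma$ be the finite set of primes at which $z$ has a pole. Given $\mathfrak q\in\Sigma$, Lemma \ref{primes}(1) provides $\mathfrak p\notin\mathcal Z$ with $\varphi(\mathfrak p)=\mathfrak q$. Then $\sigma z$ has a pole at $\mathfrak p$, and (\ref{tele}) shows that $\mathfrak p\in\Sigma$. Thus $\Sigma\subset\varphi(\Sigma)$, and so $\varphi$ permutes $\Sigma$.

Suppose that some $P_I$ is non-zero. Choose such an $I$ which is maximal for inclusion, and put $h=h_I$. By Lemma \ref{primes}(2), $\varphi((h))$ is not in $\Sigma$, and hence neither is $(h)$. So the left hand side of (\ref{tele}) has no pole at $(h)$.

By Proposition \ref{factor}(2), $h$ divides no other $f_J$ with $P_J\ne0$. Since $f_I$ is squarefree, it follows that $P_I(\partial)\log h$ has no pole at $(h)$. However,
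$$P_I(\partial)\log h\ \in\ (-1)^{d-1}(d-1)!\,\frac{P_I(\partial_1h,\dots,\partial_nh)}{h^d}+h^{1-d}A.$$
So $h$ divides $P_I(\partial_1h,\dots,\partial_nh)$.

Let $h_0$ be an irreducible complex factor of $h$. On its zero set we have $\partial_ih=(h/h_0)\,\partial_ih_0$, and $h/h_0$ does not vanish identically there. Hence $P_I(\partial_1h_0,\dots,\partial_nh_0)$ vanishes on this set. By Proposition \ref{factor}(1) this contradicts Lemma \ref{gauss}.
\end{proof}

\section{Algebraic independence}

\subsection{The main theorem}
Let $\Omega$ be the fraction field of $\Q[[x]]$.

\begin{lem}\label{constants}
If $z\in\Omega$ is non-zero and $\sigma z=az$ with $a\in\Q$, then $a=1$ and $z\in\Q$.
\end{lem}

\begin{proof}
Taking the lexicographically lowest term of a power series is multiplicative, so it extends to $\Omega$. If $z$ has lowest term $cx^v$, then $\sigma z$ has lowest term $cx^{pv}$. Hence $v=0$ and $a=1$. The element $z-c$ is also fixed by $\sigma$. If it were non-zero, its lowest exponent would be non-zero, which we have just excluded.
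\end{proof}

\begin{thm}\label{main}
Suppose that $p$ is not special. Then the power series
$$\partial^mE_I,\qquad I\in\mathcal P,\quad m\in\Z_{\ge0}^n,$$
are algebraically independent over $\C(x)$.
\end{thm}

\begin{proof}
The series have rational coefficients, so it is enough to work over $F=\Q(x)$. For $m\ne0$ put $y_{I,m}=\partial^m\log E_I$, and call $|m|=m_1+\dots+m_n$ its order. For each $d$, the $\partial^mE_I$ with $|m|\le d$ generate the same field over $F$ as the $E_I$ together with the $y_{I,m}$ of order at most $d$. The two families have the same size. So it suffices to show that the $E_I$ and the $y_{I,m}$ are algebraically independent.

We first treat the $y_\nu$, where $\nu=(I,m)$. By Proposition \ref{reduce}(1),
$$\sigma y_\nu=a_\nu y_\nu+b_\nu\qquad\text{with } a_\nu=p^{-|m|},\ b_\nu\in F.$$
Suppose that finitely many $y_\nu$ satisfy a relation $Q=\sum_lc_lY^l\in F[Y]$. Fix a monomial order which refines the total degree. Choose $Q$ with least possible leading monomial $Y^k$, and with $c_k=1$. Applying $\sigma$ gives a second relation, whose leading term is $a^kY^k$. By minimality,
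\begin{equation}\label{semi}
\sum_l(\sigma c_l)\prod_\nu(a_\nu Y_\nu+b_\nu)^{l_\nu}=a^k\sum_lc_lY^l.
\end{equation}
For $|l|=|k|$ this says that $a^l\sigma c_l=a^kc_l$. By Lemma \ref{constants} such a $c_l$ is rational, and $a^l=a^k$ if $c_l\ne0$.

Now write $k=l+e_\mu$, where $e_\mu$ is a unit vector, and put
$$z=c_l+\sum_\nu(l_\nu+1)\,c_{l+e_\nu}\,y_\nu.$$
Every $\nu$ which occurs in this sum has $a_\nu=a_\mu$. Comparing the coefficients of $Y^l$ in (\ref{semi}) we get $\sigma z=a_\mu z$, so that $z\in\Q$. Thus a non-trivial rational linear combination of elements $y_\nu$ of one and the same order lies in $F$. This contradicts Proposition \ref{linear}. So the $y_\nu$ are algebraically independent.

Let $F'$ be the field they generate over $F$. It is stable under $\sigma$. Suppose that the $E_I$ are algebraically dependent over $F'$. Choose a relation $1+\sum_{k\ne0}c_kE^k=0$ with $c_k\in F'$ and as few terms as possible, where $E^k=\prod_IE_I^{k_I}$ and $k_I\in\Z$. Since $\sigma(E^k)/E^k\in F$, applying $\sigma$ and subtracting gives a shorter relation, which must be trivial. So each $c_kE^k$ is fixed by $\sigma$. By Lemma \ref{constants} we get $u=E^k\in F'$ for some $k\ne0$. This element satisfies
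\begin{equation}\label{last}
\partial_1u=u\sum_Ik_I\,y_{I,e_1}.
\end{equation}

View $u$ as a rational function of the independent variables $y_\nu$. If it involves any of them, let $d\ge1$ be the largest order which occurs. By the chain rule the left hand side of (\ref{last}) then involves a variable of order $d+1$, while the right hand side does not. So $u\in F$. But then (\ref{last}) is a non-trivial linear relation among the $y_{I,e_1}$ over $F$, a contradiction.
\end{proof}

\begin{rem}\label{special}
The assumption on $p$ cannot be dropped. Suppose that $p$ is special, and let $I$ and $J$ be the sets of short and of long simple roots. Steinberg's refined tensor product theorem \cite[Theorem 11.1]{St} gives $f_If_J=f_S$. Hence $E_IE_J=E_S$ is rational.

The theorem is also a statement about characters with coefficients in characteristic $0$. Modulo $p$ the functional equation becomes $f_IE_I^{p-1}=1$.
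\end{rem}

\subsection{Applications to $\Op$}
Combining Theorem \ref{main} with Proposition \ref{reduce} we get

\begin{cor}\label{field}
\begin{enumerate}
\item The normalized irreducible characters in $\Op$ generate a purely transcendental extension of $\C(x)$ of transcendence degree $2^n-2$.
\item If $\lambda$ is dominant or antidominant, then $c(\lambda)$ is rational. For every other $\lambda$ it satisfies no non-trivial algebraic partial differential equation over $\C(x)$.
\end{enumerate}
\end{cor}

We call a character \emph{rational} if it lies in the fraction field of $\Z[X]$. This field is a finite extension of $\Q(x)$. Verma modules, parabolic Verma modules and finite dimensional modules have rational characters. By Corollary \ref{field}(2), a simple module whose highest weight is neither dominant nor antidominant has no finite resolution by modules with finite filtrations by these.

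\begin{cor}\label{length}
A module $M\in\Op$ of finite length has a rational character if and only if the highest weight of each composition factor is dominant or antidominant.
\end{cor}

\begin{proof}
Group the composition factors $L(\lambda)$ according to $I(\lambda)$. This gives $\ch M=\sum_Ir_IE_I$ with rational $r_I$. Here $r_I\ne0$ whenever $I$ occurs, since $r_IE_I$ is then a non-empty sum of characters. By Theorem \ref{main} the sum is rational only if $r_I=0$ for all $I\in\mathcal P$. The converse follows from Proposition \ref{reduce}.
\end{proof}

\begin{cor}
Suppose that $\lambda\in X$ is neither dominant nor antidominant. Consider the simple complex $\mathfrak g$-module with highest weight $\lambda$, and the lattice in it generated by a highest weight vector under Kostant's $\Z$-form. Then the reduction $M\in\Op$ of this lattice has infinite length.
\end{cor}

\begin{proof}
The character of $M$ is rational. Choose $i\notin I(\lambda)$. Then $\ch M$ is invariant under $s_i$, so each $\alpha_i$-string of weights of $M$ is finite. If $\mu$ is antidominant, the $\alpha_i$-string through $\mu$ in $L(\mu)$ is infinite by (\ref{STP}) and Proposition \ref{reduce}(3). So no such $L(\mu)$ occurs in $M$. If $M$ had finite length, it would be finite dimensional by Corollary \ref{length}. Then $\lambda$ would be dominant.
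\end{proof}

\subsection{Applications to $\mathcal O_q$}
Let $q\in K$ be a root of unity of odd order $\ell>1$, prime to $3$ in type $G_2$. Let $c_q(\lambda)$ be the normalized character of the simple module in $\mathcal O_q$ with highest weight $\lambda$. Write $\lambda=\lambda^0+\ell\lambda^1$ with $\lambda^0$ an $\ell$-restricted weight. By \cite[Theorem 3.4]{An},
$$c_q(\lambda)=c_q(\lambda^0)\cdot c(\lambda^1)(x_1^\ell,\dots,x_n^\ell).$$

\begin{cor}
Suppose that $p$ is not special. Each $c_q(\lambda)$ is a non-zero rational multiple of $E_{I(\lambda)}(x_1^\ell,\dots,x_n^\ell)$. The series $E_I(x_1^\ell,\dots,x_n^\ell)$ with $I\in\mathcal P$, together with all their partial derivatives, are algebraically independent over $\C(x)$. In particular, Corollaries \ref{field} and \ref{length} hold in $\mathcal O_q$.
\end{cor}

\begin{proof}
The series $c_q(\lambda^0)$ is a polynomial, and $I(\lambda^1)=I(\lambda)$. So the first claim follows from Proposition \ref{reduce}. Theorem \ref{main} gives independence over $\C(x_1^\ell,\dots,x_n^\ell)$, and $\C(x)$ is algebraic over this field.
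\end{proof}

\end{document}
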